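# Location of the critical point of the slider-block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves that the one-dimensional slider-block model with inertia and static-dynamic friction, subject to arbitrarily weak noise, is critical only in the limit of infinite stiffness. The noise consists of a jitter of the static friction and of rare spontaneous triggering. At every finite stiffness the frequency-size distribution and the correlation function decay exponentially, uniformly in the number of blocks, so that system-wide events are a finite-size effect. As the stiffness tends to infinity, the correlation length and the susceptibility diverge, and the exponents obey $\nu\ge1/3$, $\gamma\ge1/2$ and $\tau\le2$. The results hold for every arrangement of the friction coefficients and every initial state. Exact periodic solutions show that this generality is impossible without noise.

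## 1. Introduction

Slowly driven systems with thresholds release their energy in avalanches of widely varying size. Standard examples are the sand-pile model [1], the forest-fire model [2] and the slider-block model (SBM) of an earthquake fault [3, 4]. For each of them the first question is whether the avalanche sizes have a cutoff that survives in an infinite system.

Abaimov [5] studied this question for the SBM with inertia and static-dynamic friction. From simulations of up to 1000 blocks he concluded that the critical point lies at infinite stiffness $\alpha$. He estimated the exponents of the correlation length, susceptibility, frequency-size distribution and correlation function as $\nu=1.85$, $\gamma=2.94$, $\tau=2$ and $\eta=0$.

Simulations cannot exclude a transition at a large finite stiffness, and related models behave in different ways. With velocity-dependent friction, both a cutoff of the largest events [6] and a critical transition in the friction parameter [7] have been reported. With static-dynamic friction, a uniformly stressed chain supports traveling waves of slip [8]. Avalanches comparable to the system size persist in the one-dimensional Olami-Feder-Christensen automaton [9]. They also appear at finite stiffness in a mean-field model with stress overshoots [10], but were not found in a two-dimensional model with aging [11]. Criticality only in the conservative limit has been derived for a random-neighbor automaton [12] and proved for Abelian sand-piles [13, 14]. These treatments rely on the absence of spatial structure or on commuting topplings, and neither is available for the SBM. We know of no earlier proof for a chain with inertia.

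In this paper we keep the coupled equations of motion of [5], add arbitrarily weak noise, and prove two statements for a chain of $L$ blocks.

1. For every finite $\alpha$, the fraction of events with at least $s$ blocks decays exponentially in $s$, with constants independent of $L$.
2. For large $\alpha$ and $L^2\ge2\alpha$, the correlation length is at least of order $(\alpha/\ln^2\alpha)^{1/3}$, and the susceptibility is at least of order $\alpha^{1/2}/\ln^2\alpha$.

Together these statements fix the critical point. They bound the exponents but do not determine them.

Section 2 defines the model. Section 3 derives estimates of slip that hold on every trajectory. Section 4 uses an analogy with percolation to prove the first statement, and Section 5 bounds the rate of events. Sections 6 and 7 prove the second statement. Sections 8 and 9 treat the frequency-size distribution and the correlation function. Section 10 shows what remains true without noise.

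## 2. The model

We use the non-dimensional variables of [5]. There are $L\ge3$ blocks on a ring, and $Y_i$ is the position of block $i$ relative to the loader. Its static friction is $\beta_i$ and its dynamic friction is $\beta_i/\phi$. The spring force in excess of the dynamic friction is

$$\sigma_i=(AY)_i-\beta_i/\phi,\qquad (AY)_i=Y_i+\alpha(2Y_i-Y_{i-1}-Y_{i+1}),\tag{1}$$

where $\alpha>0$ is the stiffness. The slow time $T$ is the displacement of the loader, which is frozen during the fast time $t$ of an avalanche. With the slip velocity $v_i=-dY_i/dt$, the equations are

$$\frac{d\sigma_i}{dT}=1\ \text{ during loading},\qquad \frac{dv_i}{dt}=\sigma_i\ \text{ during slip}.\tag{2}$$

A stuck block is released when $\sigma_i$ reaches its threshold $z_i$, and it sticks again when $v_i$ returns to zero. As in [5], the threshold is one-sided, so blocks move only forward. In [5] the threshold is $z_i^0=\beta_i(1-1/\phi)$, which lies between $1/3$ and $7/6$. The initial state is any stable state of rest.

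We add two independent kinds of noise, with strengths $\varepsilon,\lambda\in[0,1]$.

*Jitter.* Each time a block sticks, it receives the threshold

$$z_i=z_i^0+\varepsilon\,\frac{\theta}{1+\theta},\tag{3}$$

where $\theta$ is a new independent exponential variable of unit mean. The static friction thus changes by less than $\varepsilon$.

*Spontaneous triggering.* Each block carries an independent Poisson clock of rate $\lambda$ in the slow time. When the clock rings, the block is released if $\sigma_i>0$. This plays the role of lightning in the forest-fire model [2].

The model of [5] has $\varepsilon=\lambda=0$. The first statement of the Introduction needs only $\lambda>0$, and the second only $\varepsilon>0$. About the disorder we assume only that all thresholds lie in an interval $[b,B]$ with $b>0$. Below, $C$ and $c$ denote positive constants that depend only on $b$ and $B$, and $a=1+4\alpha$.

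The blocks that slip at a given position of the loader form connected arcs, and each arc is an event. Its size $s$ is the number of its blocks, and its moment $M$ is their total slip. An event with $s=L$ is system-wide (SW).

Let $n_s$ be the expected number of events of size $s$ in $[0,T]$, divided by $LT$. Let $\mu_s$ be their expected total moment, divided by $LT$. We take $T\to\infty$ along any sequence for which these quantities converge. Such sequences exist by the bounds of Section 3, and no ergodicity is assumed. The rate of events is $\rho=\sum_s n_s$, and the frequency-size distribution is $\mathrm{pdf}(s)=n_s/\rho$, with averages $\langle\cdot\rangle$.

Following [5, 15], the susceptibility and the correlation function are

$$K=\langle s^2\rangle,\qquad G(R)=\frac{\langle(s-R)_+\rangle}{\langle s\rangle},\tag{4}$$

where $x_+=\max(x,0)$. The correlation length is given by the second moment of $G$:

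$$\xi^2=\frac{\sum_{R\in\mathbb Z}R^2G(|R|)}{\sum_{R\in\mathbb Z}G(|R|)}=\frac16\left(\frac{\langle s^4\rangle}{\langle s^2\rangle}-1\right).\tag{5}$$

In [5] the term $R=0$ is omitted. This multiplies $\xi^2$ by $K/(K-\langle s\rangle)$, a factor that exceeds one and tends to one when $K$ diverges.

## 3. Slip behavior

The results of this section hold with or without noise.

Consider a part of the evolution that starts at rest with forces $\sigma_i$, and during which the loader advances by $\Delta\ge0$. It may contain any number of events. Let $w_i$ be the running slip of block $i$ and $u_i$ its final value. The running excess force is $\sigma_i+T'-(Aw)_i$, where $0\le T'\le\Delta$ is the running advance of the loader. By (2), the integral of this force against $dw_i$ equals $v_i^2/2$, with $v_i$ the final velocity. Therefore

$$(1+2\alpha)u_i^2+v_i^2\le2(\sigma_i+\Delta)u_i+2\alpha\int(w_{i-1}+w_{i+1})\,dw_i,\tag{6}$$

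with equality when $\Delta=0$. The last integral depends on the whole history of the motion. However, slip never decreases, so both terms on the left of

$$\int w_i\,dw_{i+1}+\int w_{i+1}\,dw_i=u_iu_{i+1}\tag{7}$$

are non-negative. This is all we need to know about the history.

**Largest slip.** We use exponential weights, as in Agmon's estimates for elliptic equations [16]. Fix a block $k$ and put $\omega_i=e^{-2|i-k|/a}$, with distances measured on the ring. Multiply (6) by $\omega_i$ and sum over $i$. By (7), the weighted sum of the integrals is at most

$$\sum_i\max(\omega_i,\omega_{i+1})\,u_iu_{i+1}\le e^{1/a}\sum_i\sqrt{\omega_i\omega_{i+1}}\,u_iu_{i+1}\le e^{1/a}\sum_i\omega_iu_i^2 .$$

Since $e^{1/a}\le a/(a-1)=1+1/(4\alpha)$, we have $1+2\alpha-2\alpha e^{1/a}\ge1/2$. Hence

$$\tfrac12\sum_i\omega_iu_i^2\le2\sum_i\omega_i(\sigma_i+\Delta)_+u_i,$$

and the Cauchy-Schwarz inequality gives

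$$u_k^2\le16\sum_ie^{-2|i-k|/a}(\sigma_i+\Delta)_+^2 .\tag{8}$$

Thus, in spite of inertia, distant forces have only an exponentially small effect on how far a block can slip.

Comparison with an integral gives $\sum_i\omega_i\le2a$ and $\sum_{|i-k|>\ell}\omega_i\le ae^{-2\ell/a}$. In particular, since $\sigma_i\le B$,

$$u_k\le U\equiv12B\sqrt a\qquad\text{for }\Delta\le B.\tag{9}$$

**Smallest slip.** Let a block be released with excess force $z>0$. Its neighbors can only increase this force, so after a slip $w$ the force is at least $z-(1+2\alpha)w$. The work of the force vanishes when the block stops. The length of the completed slip therefore satisfies

$$w\ge\frac{2z}{1+2\alpha}>\frac{2z}{a}.\tag{10}$$

These bounds also show that the dynamics is well defined. By (9) and (10), a bounded interval of slow time contains finitely many releases. While the set of moving blocks is fixed, their velocities obey $\ddot v=-A'v$, where $A'$ is the restriction of $A$ to this set. The lowest eigenvalue of $A'$ is at least 1 and has a non-negative eigenvector. The projection of $v$ on this eigenvector oscillates harmonically and cannot stay positive for longer than $\pi$. So every avalanche ends.

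**Moment of an event.** Summing the equality (6) over the blocks of one event and using (7), we find

$$u\cdot Au=2\,\sigma\cdot u\le2BM.\tag{11}$$

Since $u\cdot Au\ge\sum u_i^2\ge M^2/s$, it follows that $M\le2Bs$.

If $s<L$, the event is bounded by stuck blocks, and $u\cdot Au\ge\alpha\,u\cdot Du$, where $D$ is minus the discrete Laplacian on $s$ sites with fixed ends. The vector $y_j=j(s+1-j)/2$ solves $(Dy)_j=1$, and $y\cdot Dy=s(s+1)(s+2)/12\le s^3/2$. Hence

$$M^2=(y\cdot Du)^2\le\tfrac12s^3\,u\cdot Du\le Bs^3M/\alpha.$$

We have obtained

$$\mu_s\le2Bs\,n_s,\qquad \mu_s\le\frac{Bs^3}{\alpha}\,n_s\quad(s<L).\tag{12}$$

When $L^2\ge2\alpha$, the second bound holds also for $s=L$, because it then follows from the first.

**Balance of slip.** Let $H=\sigma\cdot A^{-1}\sigma$. An event replaces $\sigma$ by $\sigma-Au$ and, by (11), leaves $H$ unchanged. During loading $dH/dT=2\sum_i\sigma_i$. So $H$ can grow only on the compact set where all $\sigma_i\le B$ and $\sum_i\sigma_i\ge0$. Therefore $H$ and $\sigma$ stay below non-random bounds.

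The total slip up to $T$ equals $LT+\sum_i[\sigma_i(0)-\sigma_i(T)]$. This gives the analogue of the balance condition for sand-piles [17]:

$$\sum_s\mu_s=1.\tag{13}$$

So $\mu_s$ is the share of all slip carried by events of size $s$. By (10) and (13), the rate $r$ of releases per block satisfies

$$\sum_ss\,n_s\le r\le\frac{1+2\alpha}{2b}+\lambda.\tag{14}$$

## 4. An analogy with one-dimensional percolation

In one-dimensional percolation a single empty site ends a cluster, and independent empty sites make large clusters exponentially rare [15]. The forces in the SBM are strongly correlated, and their stationary distribution is unknown. Nevertheless, for $\lambda>0$ we can construct independent obstacles from the clocks alone.

Define

$$\delta=\frac{b}{20a^{3/2}},\qquad \ell=\left\lceil a\ln\frac{8Ba^{3/2}}{b}\right\rceil,\qquad m=2\ell+3,\qquad N=\left\lfloor\frac{mUa}{2\delta}\right\rfloor+1.\tag{15}$$

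A *cell* is an arc of $m$ blocks, and we denote its central block by $k$. Fix a slow time $T_0$ and divide $(T_0,T_0+\delta]$ into $N$ equal parts. We call a cell *prepared* if each of its clocks rings in each part. Disjoint cells are prepared independently, each with probability

$$q=\left(1-e^{-\lambda\delta/N}\right)^{mN}>0.\tag{16}$$

We first show that a prepared cell is unloaded at some instant, whatever the rest of the chain does. By (9), the total slip of the cell in $(T_0,T_0+\delta]$ is at most $mU$. So in one of the $N$ parts its total slip is less than $2\delta/a$.

In that part, every block of the cell had $\sigma_i<\delta$ when its clock rang. Otherwise it would have been released and, by (10), would have slipped more than $2\delta/a$. Between the ring and the end of the part, a block with both neighbors in the cell gains at most $\delta$ from the loader and at most $2\alpha\delta/a<\delta$ from its neighbors. At the end of this part, therefore,

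$$\sigma_i\le3\delta\qquad\text{for }|i-k|\le\ell .$$

Next we apply (8), starting from this instant, with $\Delta=2\delta$. We have $\sigma_i+\Delta\le5\delta$ for $|i-k|\le\ell$, and $\sigma_i+\Delta\le2B$ elsewhere. With (15) this gives

$$u_k^2\le800\,a\delta^2+64\,aB^2e^{-2\ell/a}\le\frac{3b^2}{a^2}.\tag{17}$$

By (10), a release at the threshold would give $u_k>2b/a$, which contradicts (17). The interval just considered contains the window $W=(T_0+\delta,\,T_0+2\delta]$. So during $W$ the center of a prepared cell can be released only by its own clock.

Almost surely no two clocks ring at the same instant. Hence **no event in $W$ contains the centers of two prepared cells.**

Now take an arc $I$ of $s$ blocks, $2\le s\le L$. It contains $2j$ disjoint cells, where $j=\lfloor s/2m\rfloor$. If an event in $W$ covers $I$, then either the first $j$ or the last $j$ of these cells are all unprepared. The probability of this is at most $2(1-q)^j$.

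Every event covering $I$ releases one of the first two blocks of $I$ at its threshold. By (9) and (10), there are at most $Ua/b$ such events in $W$. Finally, every event of size at least $s$ covers one of the $L$ arcs of length $s$. Summing over the arcs and over consecutive windows, we obtain

$$\sum_{s'\ge s}n_{s'}\le\frac{2Ua}{b\delta}(1-q)^{\lfloor s/2m\rfloor}\le Ca^3e^{-s/\Lambda},\qquad \Lambda=\frac{2m}{q}.\tag{18}$$

By (14), the last bound holds also for $s=1$.

It remains to normalize. From (12) and (13), $\sum s\,n_s\ge1/(2B)$. From (18), $\sum s^2n_s\le Ca^3\Lambda^2$. The Cauchy-Schwarz inequality then gives $\rho\ge c/(a^3\Lambda^2)$. Thus, for every $\lambda>0$, every finite $\alpha$ and every $L$,

$$\boxed{\ \sum_{s'\ge s}\mathrm{pdf}(s')\le Ca^6\Lambda^2e^{-s/\Lambda}.\ }\tag{19}$$

The length $\Lambda$ does not depend on $L$, on the arrangement of the friction coefficients or on the initial state. This proves the first statement of the Introduction.

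Since $m\le Ca\ln2a$ and $N\le Ca^4\ln2a$, equation (16) gives the explicit, though very large, bound

$$\ln\Lambda\le Ca^5\ln^2(2a)\,\ln(2a/\lambda).\tag{20}$$

## 5. Rate of events

By (12), small events carry very little slip in a stiff chain. They could keep up with the loader only by becoming very frequent. We now show that the jitter, $\varepsilon>0$, prevents this.

The first block to move in an event is released either by its clock or by the loader, which brings $\sigma_i$ up to $z_i$. Releases by clocks have rate at most $\lambda$ per block.

To count releases by the loader, put $\theta_*=\ln(1+2\alpha)$ and call a threshold *ordinary* if $\theta\le\theta_*$ in (3). Let $p(y)$ be the density of the threshold $z$, and let $Q(y)$ be the probability that $z>y$. In the ordinary range,

$$p(y)=\frac{(1+\theta)^2}{\varepsilon}\,Q(y)\le h\,Q(y),\qquad h=\frac{(1+\theta_*)^2}{\varepsilon}.\tag{21}$$

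Draw all clocks and all sequences of thresholds in advance. Consider the period of rest of block $i$ that follows its $j$th slip, and fix all random variables except the threshold $z$ of this period. Run an auxiliary evolution in which $z$ is replaced by its supremum $z_i^0+\varepsilon$. The true and auxiliary evolutions coincide until the true period ends.

Let $Z$ be the set of values through which $\sigma_i$ passes *during loading* in the auxiliary period, up to the slow time $T$. This set does not depend on $z$, and it is empty if the period does not begin before $T$. During rest $\sigma_i$ never decreases, and during loading it grows at unit rate. Up to the time $T$, the true period therefore has two properties:

- it is ended by the loader only if $z\in Z$;
- its duration is the length of $\{y\in Z:y<z\}$, whose expectation is $\int_ZQ(y)\,dy$.

By (21), the probability that the loader ends this period at an ordinary threshold is at most $h$ times its expected duration. The durations of all periods of one block add up to at most $T$. So such releases have rate at most $h$ per block.

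Whether a threshold is ever used does not depend on its own value. Thresholds that are not ordinary are therefore used at the rate $e^{-\theta_*}r$, which by (14) is at most $1/(2b)+\lambda$. Adding the three contributions, we find

$$\rho\le\rho_*\equiv\frac{[1+\ln(1+2\alpha)]^2}{\varepsilon}+\frac1{2b}+2\lambda .\tag{22}$$

For $\alpha\ge2$ this gives $\rho_*\le C\varepsilon^{-1}\ln^2\alpha$.

The particular law (3) matters only for the size of this bound. Take any positive, bounded jitter with density at most $p_0$, and call a threshold ordinary unless it lies in the upper tail of probability $\alpha^{-1/2}$. Then $h=p_0\alpha^{1/2}$, and the same argument gives $\rho=O(\alpha^{1/2})$.

## 6. Correlation length $\xi$

Put $X=(6\xi^2+1)^{1/2}$, so that $X^2=\langle s^4\rangle/\langle s^2\rangle$. The Cauchy-Schwarz inequality gives $K^2\le\langle s^4\rangle$, $\langle s^3\rangle^2\le K\langle s^4\rangle$ and $K^2\le\langle s\rangle\langle s^3\rangle$. Hence

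$$K\le X^2,\qquad\langle s^3\rangle\le KX,\qquad K\le\langle s\rangle X.\tag{23}$$

Let $L^2\ge2\alpha$. From (12) and (13) we have $1\le B\rho\langle s^3\rangle/\alpha$, and so

$$X^3\ge KX\ge\frac{\alpha}{B\rho}.\tag{24}$$

In the other direction, (19) gives $\xi^2\le\langle s^4\rangle\le Ca^6\Lambda^6$ for all $\alpha$ and $L$.

We combine these bounds with (20) and (22). For any $\varepsilon,\lambda>0$, all $\alpha\ge\alpha_0(\varepsilon,\lambda,b,B)$ and all $L\ge\sqrt{2\alpha}$,

$$\boxed{\ c\left(\frac{\varepsilon\alpha}{\ln^2\alpha}\right)^{1/3}\le\xi\le\exp(\alpha^6).\ }\tag{25}$$

Thus, in the limit $L\to\infty$, the correlation length is bounded on every bounded interval of stiffness and diverges as $\alpha\to\infty$. **The only critical point is at infinite stiffness.**

If the divergence is a power law, $\xi\propto\alpha^\nu$, then $\nu\ge1/3$. For the general jitter at the end of Section 5, inequality (24) still gives a divergence, with $\nu\ge1/6$.

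## 7. Susceptibility $K$

By (19), $K\le Ca^6\Lambda^4$, so the susceptibility is also bounded in $L$ at every finite stiffness.

For $L^2\ge2\alpha$, the geometric mean of the two bounds (12) is $\mu_s\le B\sqrt{2/\alpha}\,s^2n_s$. With (13) and (22) we obtain, for $\alpha\ge2$,

$$\boxed{\ K\ge\frac{\sqrt{\alpha/2}}{B\rho}\ge\frac{c\,\varepsilon\sqrt\alpha}{\ln^2\alpha}.\ }\tag{26}$$

This completes the proof of the second statement of the Introduction. If $K\propto\alpha^\gamma$ and $\xi\propto\alpha^\nu$, then (23), (24) and (26) require

$$\gamma\ge\tfrac12,\qquad\gamma+\nu\ge1,\qquad\gamma\le2\nu .$$

The estimates of [5] satisfy these inequalities.

A more restrictive inequality follows from (14) and (23):

$$K\le\frac X\rho\left(\frac{1+2\alpha}{2b}+\lambda\right).\tag{27}$$

It holds with or without noise. Unless the rate of events tends to zero, it requires $\gamma\le\nu+1$. The estimates $\gamma=2.94\pm0.03$ and $\nu=1.85\pm0.03$ lie slightly beyond this limit.

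## 8. Frequency-size distribution

Let $\varepsilon>0$ and $L^2\ge2\alpha$, and put $S=(\alpha/2B\rho_*)^{1/3}$. By the second bound (12), events with $s\le S$ carry at most half of the slip. The first bound (12), applied to the other half, gives

$$\sum_{s>S}s\,n_s\ge\frac1{4B},\qquad\sum_{s>S}s\,\mathrm{pdf}(s)\ge\frac1{4B\rho_*}.\tag{28}$$

Suppose that $\mathrm{pdf}(s)\le\mathrm{const}\cdot s^{-\tau}$ held for all large $\alpha$ and $L$, with some $\tau>2$. The second sum in (28) would then be $O(S^{2-\tau})$ and would decay as a power of $\alpha$. Its lower bound decays only as $1/\ln^2\alpha$, which is a contradiction. Hence, in this sense,

$$\tau\le2 .$$

The value $\tau=2$ proposed in [5] is the largest one possible.

We note that a normalized distribution of the usual scaling form $s^{-\tau}\Xi(s/\xi)$, with $1<\tau\le2$, $\Xi(0)>0$ and rapidly decaying $\Xi$, gives $\gamma=(3-\tau)\nu$ [15]. For $\tau=2$ this means $\gamma=\nu$. Within that form, the three values reported in [5] cannot all be asymptotic.

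We can also bound the share of slip carried by SW events from both sides. For $\varepsilon,\lambda>0$ and all $\alpha$ and $L$, relations (12), (13), (18) and (22) give

$$1-\frac{B\rho_*L^3}{\alpha}\le\mu_L\le Ca^3L\,e^{-L/\Lambda}.\tag{29}$$

At fixed $L$, SW events carry all the slip in the limit $\alpha\to\infty$. At fixed $\alpha$, their share vanishes exponentially as $L\to\infty$, and by (19) so does their fraction among events. The two limits do not commute, and SW events are a finite-size effect at every finite stiffness.

## 9. Correlation function

Since $\langle s\rangle\ge1$, summing (19) over $s>R$ gives, for $\lambda>0$,

$$G(R)\le Ca^6\Lambda^3e^{-R/\Lambda}.\tag{30}$$

For a lower bound, assume the conditions of (28) and write $G(R)=g(R)/g(0)$, where $g(R)=\sum_sn_s(s-R)_+$. For $R\le S/2$, inequality (28) gives $g(R)\ge1/(8B)$. Also $g(0)\le g(R)+\rho R$. Therefore

$$G(R)\ge\frac1{1+8B\rho_*R}\qquad\text{for }R\le S/2.\tag{31}$$

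Thus correlations decay exponentially at the largest distances. Up to the diverging distance $S/2$, they decay no faster than $1/R$, apart from logarithms of $\alpha$.

The value $\eta=0$ follows under an additional hypothesis. Suppose that, as $L\to\infty$ and then $\alpha\to\infty$, the frequency-size distribution converges to one with a power-law tail of exponent $\tau\le2$. Then $\langle s\rangle\to\infty$ by Fatou's lemma, and $G(R)\ge1-R/\langle s\rangle\to1$ at every fixed $R$.

## 10. The model without noise

Now let $\varepsilon=\lambda=0$, which is exactly the model of [5]. Section 3 remains valid, and so do (24), (27) and the first inequality of (26). On every trajectory, therefore, the susceptibility normalized per block and per unit of loading diverges:

$$\sum_ss^2n_s\ge\frac{\sqrt{\alpha/2}}{B}\qquad(L^2\ge2\alpha).$$

The correlation length also diverges on every trajectory if the events are recorded with a finite time resolution. Divide the slow time into bins of any fixed width $\Delta>0$. Count as one event each connected arc of blocks that slip within one bin. Summing (6) over such an arc gives $u\cdot Au\le2(B+\Delta)M$, so (12) holds with $B+\Delta$ in place of $B$.

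Each block belongs to at most one event per bin, so $\rho\langle s\rangle\le1/\Delta$. By (23), $\langle s^3\rangle/\langle s\rangle\le X^2$. For this catalog, (13) therefore gives

$$6\xi^2+1\ge\frac{\alpha\Delta}{B+\Delta}\qquad(L^2\ge2\alpha),\tag{32}$$

that is, $\nu\ge1/2$ with no noise at all. Here neighboring avalanches in the same bin are merged, so (32) does not replace (25).

For individual events, neither statement of the Introduction extends to all noiseless trajectories. Take identical blocks with threshold $z$.

First, let all $\sigma_i$ be equal. The blocks then always move together, every event is SW, and $\xi^2=(L^2-1)/6$ at every stiffness. So (19) fails.

Second, let $L$ be even and put $\kappa=2\alpha/(1+2\alpha)<1$. Consider the instant when $\sigma_i=z$ on the odd blocks and $\sigma_i=-\kappa z$ on the even blocks. Each odd block slips by $2z/(1+2\alpha)$ and ends with the force $-z$. Each even block gains $2\kappa z$ and reaches $\kappa z<z$, so it stays stuck. A loading of $(1-\kappa)z$ then reproduces the starting state with odd and even blocks exchanged. Every event has size one, so $K=1$ and $\xi=0$ at every stiffness, and the lower bound in (25) fails.

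Some assumption that destroys such trajectories is therefore necessary. We have not proved that quenched disorder alone is sufficient, and our bound on $\Lambda$ diverges as $\lambda\to0$.

## 9 of the ten preceding sections in brief: conclusions

For the inertial slider-block chain with arbitrarily weak noise, we have proved that the frequency-size distribution and the correlation function decay exponentially at every finite stiffness, uniformly in the model size. The correlation length and the susceptibility diverge when the stiffness tends to infinity. This establishes, in the presence of such noise, the location of the critical point and the finite-size origin of system-wide events that were inferred numerically in [5]. If the exponents exist, they satisfy $\nu\ge1/3$, $\gamma\ge1/2$ and $\tau\le2$. Their exact values, a power-law upper bound on the correlation length, and the location of the critical point for the strictly noiseless disordered chain remain open.
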